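\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FBL}{FBL\langle \mathbb{L} \rangle}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[Projective free Banach lattices over lattices]{A short proof of the characterization of projective free Banach lattices over lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Avil\'es, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca: the free Banach lattice over a distributive lattice $\LL$ is $\infty$-projective exactly when $\LL$ has a maximum and a minimum and the compact space of normalized real homomorphisms of $\LL$ is an absolute neighborhood retract. One lifting of the coordinate functions provides the maximum, the minimum and the retraction. The converse is reduced to Tietze's theorem by lifting the unit. No earlier result on projective Banach lattices is used.
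\end{abstract}

\maketitle

\section{Introduction}

Free and projective Banach lattices were introduced by B.~de Pagter and A.~W.~Wickstead \cite{dPW15}, and the free Banach lattice over a lattice by A.~Avil\'es and J.~D.~Rodr\'iguez Abell\'an \cite{ARA18}. Let $\LL$ be a nonempty lattice, which we always take to be distributive, as in \cite{AMRR}. The Banach lattice $\FBL$ comes with a lattice homomorphism $x\mapsto\delta_x$ from $\LL$ into its unit ball, and has the following universal property. If $t$ is a norm-bounded lattice homomorphism from $\LL$ into a Banach lattice $X$, then exactly one Banach lattice homomorphism $T\colon\FBL\To X$ satisfies $T\delta_x=t(x)$ for all $x\in\LL$, and $\|T\|=\sup_x\|t(x)\|$.

We work with the following description of this space. Give the cube $[-1,1]^\LL$ the product topology, and call a finite family $x_1^*,\ldots,x_n^*$ of its points \emph{admissible} if $\sum_{i=1}^n|x_i^*(x)|\leq1$ for every $x\in\LL$. For a closed subset $D$ of the cube, let $H(D)$ consist of the continuous functions $f\colon D\To\R$ for which
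$$\|f\|=\sup\left\{\sum_{i=1}^n|f(x_i^*)| : x_1^*,\ldots,x_n^*\in D \text{ is admissible}\right\}$$
is finite. This lattice norm dominates the supremum norm and is lower semicontinuous for pointwise convergence, so $H(D)$ is a Banach lattice under the pointwise operations. Its unit ball contains the coordinate functions $\delta_x(x^*)=x^*(x)$. Let $\LL^*$ be the closed subset of the cube formed by the lattice homomorphisms $\LL\To[-1,1]$. By \cite{ARA18}, $\FBL$ is the closed vector sublattice of $H(\LL^*)$ generated by $\{\delta_x:x\in\LL\}$. In particular, its elements are positively homogeneous.

\bigskip

A.~Avil\'es, G.~Mart\'inez-Cervantes, J.~D.~Rodr\'iguez Abell\'an and A.~Rueda Zoca \cite{AMRR} proved that $\FBL$ is $2$-lattice isomorphic to an explicit space $C(K_\LL)$ when $\LL$ has a maximum and a minimum. Their main result is that $\FBL$ is $\infty$-projective precisely when these two elements exist and $K_\LL$ is an absolute neighborhood retract (ANR). The proof represents $\FBL$ as a retract of the free Banach lattice $FBL(\LL)$ over the set $\LL$, and studies norm-bounded sublattices of $FBL(\LL)$ by a recursive construction. It then invokes both directions of the characterization of projective $C(K)$-spaces, \cite[Proposition 11.7]{dPW15} and \cite[Theorem 1.4]{AMR20}. The second of these rests on an approximation argument in the free Banach lattice over the unit ball of $C(K)$, and it is also the basis of the recent work \cite{KN} on semiprojective $C(K)$-spaces.

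The purpose of this note is to prove the same result (Theorem \ref{main}) directly, using only the description above and textbook facts. In Section \ref{SectionCK} the isomorphism with $C(K_\LL)$ is obtained by restricting functions to $K_\LL$, so there is no need to compute the real homomorphisms of $\FBL$. In Section \ref{SectionProjectivity} we apply projectivity once, to the coordinate functions. The maximum of $\LL$ is read off from one almost norming admissible family, with no recursion, and the same lifting gives the retraction onto $K_\LL$ (Theorem \ref{necessity}). We then give a short proof that $C(K)$ is projective for every ANR $K$ (Theorem \ref{sufficiency}). It takes place in a principal ideal of the lattice to which we are lifting, and needs neither free Banach lattices nor approximation.

Several ingredients come from earlier work. The order unit in Section \ref{SectionCK}, and the idea of playing disjointly supported points of the cube against a two-valued homomorphism, are from \cite[Lemmas 2.5 and 3.5, Theorem 3.6]{AMRR}. Related to the latter are the strong Nakano property of free Banach lattices over sets \cite[Section 4]{ART18} and the theorem of A.~Ben Rjeb and P.~Tradacete \cite{BT} that $\FBL$ has a strong unit only if $\LL$ has a maximum and a minimum. The use of the Stone--Weierstrass theorem is standard; see \cite[Section 7]{BGHMT} for a description of $\FBL$ by continuous functions for arbitrary $\LL$. Normalizing a lifting to obtain a retraction goes back to \cite{dPW15}, the Urysohn cutoff appears in \cite{AMR20}, and ideals generated by lifted units are used for direct sums in \cite[Section 4]{KN}.

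\section{$\FBL$ as a $C(K)$-space}\label{SectionCK}

All compact spaces are Hausdorff. When $\LL$ has a minimum $m$ and a maximum $M$, we consider the compact space
$$K_\LL=\{x^*\in\LL^*:\max\{|x^*(m)|,|x^*(M)|\}=1\}.$$
We need the lattice form of the Stone--Weierstrass theorem: a vector sublattice of $C(K)$ that contains the constants and separates points is dense \cite[Section 2.1]{MN}.

\begin{thm}\label{CK}
Suppose that $\LL$ has a minimum $m$ and a maximum $M$. Then the restriction map $R\colon\FBL\To C(K_\LL)$ is a surjective lattice isomorphism, and $\|Rf\|_\infty\leq\|f\|\leq2\|Rf\|_\infty$ for every $f\in\FBL$.
\end{thm}

\begin{proof}
Put $u=|\delta_m|\vee|\delta_M|$, so that $\|u\|\leq2$. Each $x^*\in\LL^*$ is increasing, hence $u(x^*)=\sup_x|x^*(x)|$, and $x^*$ is $u(x^*)$ times a point of $K_\LL$. By homogeneity, $|f|\leq\|Rf\|_\infty\,u$ for every $f\in\FBL$. This gives the second inequality, and the first is clear. The range of $R$ is therefore a closed vector sublattice of $C(K_\LL)$. It contains $Ru=1$ and the functions $R\delta_x$, which separate points, so it is all of $C(K_\LL)$.
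\end{proof}

\section{Projectivity}\label{SectionProjectivity}

We begin with the two notions that appear in the characterization.

\begin{defn}
Let $\lambda>1$. A Banach lattice $P$ is \emph{$\lambda$-projective} if, for every quotient $Q\colon X\To X/J$ of a Banach lattice by a closed ideal, each Banach lattice homomorphism $T\colon P\To X/J$ can be written as $Q\hat T$ for a Banach lattice homomorphism $\hat T\colon P\To X$ with $\|\hat T\|\leq\lambda\|T\|$. It is \emph{$\infty$-projective} if this holds for some $\lambda>1$, and \emph{$1^+$-projective} if it holds for all $\lambda>1$.
\end{defn}

\begin{defn}
A compact space $K$ is an \emph{ANR} if, whenever $K$ is embedded in a compact space $\Omega$, it is a retract of an open subset of $\Omega$.
\end{defn}

Besides Urysohn's lemma, the following classical facts will be used.
\begin{itemize}
\item (Stone, see \cite[Chapter 10]{DP}.) If $y\not\leq z$ in a distributive lattice, there is a lattice homomorphism into $\{0,1\}$ that sends $y$ to $1$ and $z$ to $0$.
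\item (Tietze, applied to each coordinate.) A continuous map from a closed subset of a compact space into a cube $[-1,1]^\Gamma$ extends continuously to the whole space.
\item (Kakutani, see \cite[Sections 1.2 and 2.1]{MN}.) For a nonzero $e\geq0$ in a Banach lattice $X$, the ideal $X_e=\{x:|x|\leq ce\text{ for some }c\geq 0\}$ is isomorphic as a vector lattice to some $C(\Omega)$, with $\Omega$ compact and $e$ corresponding to $1$.
\item (See \cite[Section 3.2]{MN}.) For compact $K$ and $\Omega$, a vector lattice homomorphism $C(K)\To C(\Omega)$ sending $1$ to $1$ is the composition with a continuous map $\Omega\To K$.
\end{itemize}

\begin{thm}\label{necessity}
If $\FBL$ is $\infty$-projective, then $\LL$ has a maximum and a minimum, and $K_\LL$ is an ANR.
\end{thm}

\begin{proof}
Let $X=H([-1,1]^\LL)$ and let $J$ be the closed ideal of functions vanishing on $\LL^*$. By the definition of $\LL^*$, the map $x\mapsto\delta_x+J$ is a lattice homomorphism from $\LL$ into the unit ball of $X/J$. Extending it to $\FBL$ and lifting the extension, we obtain a norm-bounded lattice homomorphism $x\mapsto\varphi_x$ from $\LL$ into $X$ such that
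\begin{equation}\label{lift}
\varphi_x(x^*)=x^*(x)\quad\text{for all }x\in\LL\text{ and }x^*\in\LL^*.
\end{equation}

Let $s=\sup_{x\in\LL}\|\varphi_x^+\|<\infty$. Choose $x\in\LL$ and an admissible family $x_1^*,\ldots,x_n^*$ in the cube with
$$\sum_{i=1}^n\varphi_x^+(x_i^*)>s-1.$$
Since $\varphi_x^+$ is continuous, the inequality survives if we redefine all the $x_i^*$ to be zero outside a large enough finite set $F\neq\emptyset$, and the family stays admissible. Then $z=\bigvee F$ is the maximum of $\LL$. Indeed, if $y\not\leq z$, take $y^*\in\LL^*$ with values in $\{0,1\}$, $y^*(y)=1$ and $y^*(z)=0$. It vanishes on $F$, so $x_1^*,\ldots,x_n^*,y^*$ is admissible. As $\varphi_{x\vee y}=\varphi_x\vee\varphi_y$ and $\varphi_y(y^*)=1$ by \eqref{lift}, we reach the contradiction
$$s\geq\|\varphi_{x\vee y}^+\|\geq\sum_{i=1}^n\varphi_x^+(x_i^*)+\varphi_y^+(y^*)>s.$$
The same argument, with negative parts, infima and a homomorphism into $\{-1,0\}$, shows that $\LL$ has a minimum.

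Write $m$ and $M$ for the minimum and the maximum, and let $\Omega$ be a compact space containing $K_\LL$. Extend the inclusion of $K_\LL$ in the cube to a continuous map $g\colon\Omega\To[-1,1]^\LL$. For each $\omega\in\Omega$, the map $x\mapsto\varphi_x(g(\omega))$ is a lattice homomorphism $\LL\To\R$, and the supremum of its modulus is
$$\nu(\omega)=\max\{|\varphi_m(g(\omega))|,|\varphi_M(g(\omega))|\}.$$
Hence $r(\omega)(x)=\varphi_x(g(\omega))/\nu(\omega)$ defines a continuous map $r$ from the open set $\{\nu>0\}$ into $K_\LL$. By \eqref{lift}, $\nu=1$ on $K_\LL$ and $r$ is the identity there. Thus $K_\LL$ is an ANR.
\end{proof}

For the converse we give a new proof of the following result, which is the difficult half of \cite[Theorem 1.4]{AMR20}.

\begin{thm}\label{sufficiency}
If $K$ is an ANR, then $C(K)$ is $1^+$-projective.
\end{thm}

\begin{proof}
Let $Q\colon X\To Y=X/J$ be a quotient map, $T\colon C(K)\To Y$ a nonzero Banach lattice homomorphism and $\lambda>1$. Choose $e\in X$ with $Qe=T1$ and $\|e\|\leq\lambda\|T\|$. Replacing $e$ by $|e|$, we may assume that $e\geq0$. The range of $T$ lies in $Y_{Qe}$. Also, $Q$ maps $X_e$ onto $Y_{Qe}$, because if $|Qx|\leq cQe$ then $(x\wedge ce)\vee(-ce)$ has the same image as $x$.

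Identify $X_e$ with $C(\Omega)$ and $Y_{Qe}$ with $C(\Omega_0)$ by Kakutani's theorem. Both $T\colon C(K)\To C(\Omega_0)$ and $Q\colon C(\Omega)\To C(\Omega_0)$ send $1$ to $1$, so they are compositions with continuous maps $\psi\colon\Omega_0\To K$ and $j\colon\Omega_0\To\Omega$, respectively. Since $Q$ is onto, $j$ is injective. We may thus regard $\Omega_0$ as a closed subset of $\Omega$, and $Q$ as the restriction map.

The map $\psi$ extends to a continuous map $\tilde\psi\colon U\To K$ on an open set $U\supseteq\Omega_0$. To see this, embed $K$ in a cube, extend $\psi$ to a map from $\Omega$ into the cube, and compose with a neighborhood retraction onto $K$ wherever the composition is defined. Take a continuous $h\colon\Omega\To[0,1]$ equal to $1$ on $\Omega_0$ and to $0$ outside $U$. For $f\in C(K)$, set
$$\hat Tf=h\cdot(f\circ\tilde\psi)\ \text{ on }U,\qquad \hat Tf=0\ \text{ on }\Omega\setminus U.$$
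Since $|\hat Tf|\leq\|f\|_\infty h$, this function is continuous on $\Omega$, and as an element of $X$ it satisfies $|\hat Tf|\leq\|f\|_\infty e$. So $\hat T\colon C(K)\To X$ is a Banach lattice homomorphism with $\|\hat T\|\leq\|e\|\leq\lambda\|T\|$. Finally, $Q\hat Tf=(\hat Tf)|_{\Omega_0}=f\circ\psi=Tf$.
\end{proof}

We can now deduce the characterization in \cite[Theorem 3.8 and Corollary 3.9]{AMRR}, with the same projectivity constant.

\begin{thm}\label{main}
For a nonempty distributive lattice $\LL$, the following are equivalent:
\begin{enumerate}
\item $\FBL$ is $\infty$-projective.
\item $\LL$ has a maximum and a minimum, and $K_\LL$ is an ANR.
\item $\FBL$ is lattice isomorphic to $C(K)$ for some ANR $K$.
\end{enumerate}
In this case, $\FBL$ is $\lambda$-projective for every $\lambda>2$.
\end{thm}

\begin{proof}
Theorem \ref{necessity} shows that (1) implies (2), and Theorem \ref{CK} that (2) implies (3). Assume (3), and let $S\colon\FBL\To C(K)$ be a lattice isomorphism. Given a Banach lattice homomorphism $T\colon\FBL\To X/J$, lift $TS^{-1}$ by Theorem \ref{sufficiency} and compose the lifting with $S$. This shows that $\FBL$ is $\lambda$-projective for every $\lambda>\|S\|\|S^{-1}\|$, which proves (1). For the last assertion take $S=R$, the isomorphism of Theorem \ref{CK}.
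\end{proof}

\end{document}
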